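# Exact electron–hole asymmetry in the large-spin $t$–$t'$–$J$ model

Claude

*Autonomous unpublished manuscript*

## Abstract

Antiferromagnetism in the cuprates tolerates electron doping far better than hole doping. Gooding, Vos and Leung traced this to the sign of $t'$ in the $t$–$t'$–$J$ model, using clusters with at most four carriers. We prove the asymmetry on the infinite lattice, at nonzero doping, in the large-spin limit of that model. For electron doping and $J>J_e$, the undistorted Néel metal with $(\pi,0)$ pockets is the global ground state at all sufficiently small doping. No spiral, stripe, polaron or phase-separated state can compete. Here $J_e\le 3t^2/16t'$ is explicit, and it vanishes for $t'\ge t/2$. For hole doping and $J<t^2/\pi t'$, the Néel state loses at first order in the doping and the chemical potential lies in the gap. Both statements hold at $J=t'=0.4t$. For quantum spins of length $S$, the resulting difference in spin correlations survives up to errors $O(1/S)$.

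## I. Introduction:

About 2% of holes destroy Néel order in La$_{2-x}$Sr$_x$CuO$_4$, while Nd$_{2-x}$Ce$_x$CuO$_4$ remains ordered up to roughly 12% of electrons. The carriers are mobile in both materials, so a theory must explain why one kind of metal preserves its magnetic background and the other does not.

Tohyama and Maekawa [2] related the difference to the sign of $t'$. Gooding, Vos and Leung [1] argued that doped electrons sit at $(\pi,0)$, where they do not generate the dipolar distortion of Shraiman and Siggia [3], and so leave the order commensurate. They also proposed that the electrons, unlike the holes, cluster and produce mid-gap states.

Later work supports the magnetic part of this picture in three ways.

- Exact diagonalization finds antiferromagnetism up to $x=0.125$ on the electron side [4]. Density-matrix renormalization and tensor-network studies find a pronounced asymmetry on larger lattices [5].
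- Spin-density-wave theory [6] and effective field theory [7] find that the electron-doped Néel state resists weak distortions. Closest to our work, Manuel and Ceccatto [8] computed its region of stability against Gaussian fluctuations in the slave-fermion theory of the $t$–$t'$–$J$ model.
- Unrestricted Hartree–Fock calculations on finite lattices find Néel order through most of the electron-doped ordered region of the Hubbard model [9].

None of this identifies the ground state of the infinite system. Stability against weak distortions is not enough, because a doped antiferromagnet can gain energy through large local ones. At large spin and $t'=0$, Auerbach and Larson [10] found that polarons or phase separation [11] beat the uniform states. The rigorous mean-field results that we know concern half filling [12] or a restricted family of states [13].

Here we compare the electron-doped Néel metal with every spin configuration, and prove that it wins. To our knowledge this is the first such global result for the model at nonzero doping. It also rules out the phase separation proposed in Ref. [1], in the regime that we treat. That regime is the large-spin limit of Ref. [10]. We do not solve the $S=\tfrac12$ problem.

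Section II defines the model and Sec. III states the results. Section IV contains the proofs, and Sec. V discusses their scope.

## II. $t$–$t'$–$J$ model:

### A. Strong-coupling Hamiltonian:

Let $t,t'>0$ and $t''\ge0$ be the magnitudes of the first-, second- and third-neighbour hoppings. Put $\eta=+1$ for electron doping and $\eta=-1$ for hole doping. The carrier hopping matrix $\varepsilon_{ij}$ has dispersion $\varepsilon=h+\eta g$, where

$$h=2t(\cos k_x+\cos k_y),\qquad g=4t'\cos k_x\cos k_y-2t''(\cos2k_x+\cos2k_y).$$

Following Ref. [10], a site holds either $2S$ Schwinger bosons, or one carrier $f$ and $2S-1$ bosons. Its spin length is $s_i=S-\frac12f_i^\dagger f_i$, and

$$H_S=\frac1{2S}\sum_{i,j,\sigma}\varepsilon_{ij}f_i^\dagger f_j\,b^\dagger_{j\sigma}b_{i\sigma}+\frac J{4S^2}\sum_{\langle ij\rangle}(\mathbf S_i\cdot\mathbf S_j-s_is_j).\tag{1}$$

For $S=\frac12$ and $t''=0$ this is the Hamiltonian of Ref. [1], since the sign of $t$ can be gauged away.

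### B. Large-spin limit:

As $S\to\infty$ the spins become unit vectors $\mathbf n_i=z_i^\dagger\boldsymbol\sigma z_i$, and the carriers move with the one-body Hamiltonian

$$H[\mathbf n]_{ij}=\varepsilon_{ij}\,z_i^\dagger z_j .$$

This limit is justified in Sec. IV F. A *texture* is a configuration on $\mathbb Z^2$ with an arbitrary even period $L$ in both directions. No constant below depends on $L$, so domains of any size are included.

All operators are periodic. We write $\mathrm{Tr}$ for the trace per site, $\|A\|^2=\mathrm{Tr}A^\dagger A$, and $\langle\cdot\rangle$ for the Brillouin-zone average.

Let $M[\mathbf n]$ be the average of $\frac12(1+\mathbf n_i\cdot\mathbf n_j)=|z_i^\dagger z_j|^2$ over nearest-neighbour bonds. It vanishes only for the Néel state. Dropping the constant $-J$, the energy per site at doping $x$ is

$$E[\mathbf n;x]=\min_{0\le\gamma\le1,\ \mathrm{Tr}\gamma=x}\mathrm{Tr}\,H[\mathbf n]\gamma+JM[\mathbf n],\qquad e(x)=\inf_{\mathbf n}E[\mathbf n;x].$$

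In the Néel state the carriers have dispersion $\eta g$. We denote its minimum by $\epsilon_\eta$, and the Néel energy by $e_N(x)$.

Let $\hat\ell(q)$ be the Fourier coefficients of the staggered field $(-1)^{i_x+i_y}\mathbf n_i$. Then $|\hat\ell(q)|^2$ is the normalized magnetic structure factor at $Q+q$, where $Q=(\pi,\pi)$, and

$$M=\tfrac12\sum_q d(q)\,|\hat\ell(q)|^2,\qquad d(q)=\sin^2\frac{q_x}2+\sin^2\frac{q_y}2 .\tag{2}$$

## III. Results:

Define

$$J_e=\begin{cases}3t^2/(16t'),&t'\le t/4,\\[2pt] \frac32(t-2t'),&t/4\le t'\le t/2,\\[2pt] 0,&t'\ge t/2,\end{cases}\qquad
J_h=\begin{cases}\dfrac{t^2}{\pi(t'-2t'')},&t''<t'/2,\\[8pt] \dfrac{t^2}{\pi\sqrt{4t''^2-t'^2}},&t''>t'/2,\end{cases}$$

with $J_h=\infty$ at $t''=t'/2$.

**Theorem 1 (electron doping).** Let $\eta=+1$.

(a) For every texture and every $x$,
$$E[\mathbf n;x]\ge\epsilon_+x+(J-J_e)M[\mathbf n].$$
If $J>J_e$ and $x\le\pi/4$, every texture with $E[\mathbf n;x]\le e_N(x)$ therefore has
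$$M\le\frac{2\pi(t'+2t'')\,x^2}{J-J_e}.$$

(b) For every $J_1>J_e$ there is $x_0>0$, depending only on $t,t',t''$ and $J_1$, such that for all $x\le x_0$ and every texture,
$$E[\mathbf n;x]\ge e_N(x)+(J-J_1)M[\mathbf n].$$

For $J>J_e$, choose $J_1$ between $J_e$ and $J$. Part (b) then makes the Néel state the unique minimizing texture, up to a global rotation. The carriers fill pockets at $(\pi,0)$ and $(0,\pi)$, and all of the structure factor is at $Q$. Moreover $e=e_N$ is strictly convex on $[0,x_0]$, so there is no phase separation. The chemical potential starts at the band edge.

**Theorem 2 (hole doping).** Let $\eta=-1$ and $0<J<J_h$. There are $\Delta,x_1>0$ such that for $0<x\le x_1$,
$$e(x)\le(\epsilon_--\Delta)x\le e_N(x)-\Delta x .$$
Every minimizing sequence of textures has $\liminf M\ge\Delta^2x/4t^2$.

The chemical potential thus starts inside the gap of the Néel band. By Eq. (2), the weight at $Q$ is at most $1-M$, so it falls at least linearly with $x$.

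**Theorem 3 (quantum spins).** Let $J_e<J<J_h$, and let $x>0$ be sufficiently small, independently of $S$. Take any ground state of $H_S$ with $\lfloor xL^2\rfloor$ carriers on an even $L\times L$ torus. Let $M_S$ be its expectation of $\frac12(1+\mathbf S_i\cdot\mathbf S_j/S^2)$, averaged over nearest-neighbour bonds. Then, with $C$ independent of $S$ and $x$,

$$\limsup_{L\to\infty}M_S\le\frac CS\quad(\text{electrons}),\qquad \liminf_{L\to\infty}M_S\ge\frac{\Delta^2x}{4t^2}-\frac CS\quad(\text{holes}).$$

The window $J_e<J<J_h$ is nonempty for all $t'$ whenever $t''\le t'/\sqrt2$, because $3/16<1/\pi$. Some examples, in units of $t$, are:

| $t'$ | $t''$ | $J_e$ | $J_h$ |
|---|---|---|---|
| 0.3 | 0 | 0.60 | 1.06 |
| 0.4 | 0 | 0.30 | 0.80 |
| 0.4 | 0.25 | 0.30 | 1.06 |
| 0.5 | 0 | 0 | 0.64 |

## IV. Analysis:

The obstacle is that $H[\mathbf n]$ is nonlinear in the spins, and the distortions to be excluded are not small. We first replace it by an operator linear in $\mathbf n$. We then bound the energy gain by a quadratic form that is valid at any amplitude.

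In subsections A–D we take $\eta=+1$ and write

$$K=g-\epsilon_+=K_0+4t''(\sin^2k_x+\sin^2k_y),\qquad K_0=4t'(1+\cos k_x\cos k_y).$$

Both $K$ and $K_0$ vanish only at $(\pi,0)$ and $(0,\pi)$.

### A. Linearizing the spin dependence:

Let $U=(-1)^{i_x+i_y}$. Call an operator *even* or *odd* if it commutes or anticommutes with $U$. Thus $K$ is even and $h$ is odd. In subsections A–D, the functions of $k$ used to split the energy are real and symmetric under $k\to-k$.

Define an isometry into $\ell^2(\mathbb Z^2)\otimes\mathbb C^2$ by $(Vf)_i=f_iz_i$, and let $N$ be multiplication by $\mathbf n_i\cdot\boldsymbol\sigma$. Then $H[\mathbf n]=V^\dagger\varepsilon V$. For an admissible $\gamma$, the operator $\gamma_1=V\gamma V^\dagger$ satisfies $0\le\gamma_1\le\frac12(1+N)$.

Let $\Theta$ be $U$ times spin-$\frac12$ time reversal. This antiunitary operator reverses the sign of $N$ and of odd functions of $k$, and it preserves even functions of $k$. Set

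$$\Gamma=\gamma_1+\Theta\gamma_1\Theta^{-1}.$$

The two terms live in the orthogonal subspaces $N=\pm1$. Hence $0\le\Gamma\le1$ and $\mathrm{Tr}\,\Gamma=2x$.

Split $h=h_a+h_b$ into two odd functions of $k$, and put $W=\frac12\{N,h_b\}$. Since $N\gamma_1=\gamma_1$, and $\Theta$ preserves $W$,

$$\mathrm{Tr}\,\gamma_1h_b=\mathrm{Tr}\,\gamma_1W=\tfrac12\mathrm{Tr}\,\Gamma W.$$

Using $h_a\ge-|h_a|$, where $|h_a|$ is even, we obtain

$$\mathrm{Tr}\,H[\mathbf n]\gamma\ \ge\ \epsilon_+x+\tfrac12\mathrm{Tr}\,\Gamma\big(K-|h_a|+W\big).\tag{3}$$

The spins now enter only through $W$. With a tilde denoting evaluation at $k+q$, its kernel is

$$W(k+q+Q,k)=\tfrac12\,(h_b-\tilde h_b)\;\hat\ell(q)\cdot\boldsymbol\sigma .\tag{4}$$

### B. A bound for distortions of any size:

**Lemma 1.** Let $R(k)\ge0$ be even, and let $W=RZ+ZR$ be odd and Hermitian. If $0\le\Gamma\le1$, then
$$\mathrm{Tr}\,\Gamma(R^2+W)\ge-\tfrac12\|Z\|^2 .$$

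*Proof.* Let $\Gamma_o$ be the odd part of $\Gamma$, and let $A=UR$, which is Hermitian. The odd part of $[A,\Gamma]$ is $U\{R,\Gamma_o\}$. Therefore

$$\|\{R,\Gamma_o\}\|^2\le\|[A,\Gamma]\|^2=2\,\mathrm{Tr}A^2\Gamma^2-2\,\mathrm{Tr}(\Gamma^{1/2}A\Gamma^{1/2})^2\le2\,\mathrm{Tr}R^2\Gamma .$$

Since $W$ is odd, $\mathrm{Tr}\,\Gamma W=\mathrm{Tr}\,Z\{R,\Gamma_o\}$. Its modulus is at most $\|Z\|(2\,\mathrm{Tr}R^2\Gamma)^{1/2}\le\mathrm{Tr}R^2\Gamma+\frac12\|Z\|^2$. ∎

For the operator (4), we obtain $Z$ by dividing the kernel by $R+\tilde R$. This gives

$$\|Z\|^2=\tfrac12\sum_q|\hat\ell(q)|^2I(q),\qquad I(q)=\Big\langle\frac{(h_b-\tilde h_b)^2}{(R+\tilde R)^2}\Big\rangle .$$

By Eq. (2),

$$I(q)\le4J_*\,d(q)\ \text{ for all }q\quad\Longrightarrow\quad\tfrac12\mathrm{Tr}\,\Gamma(R^2+W)\ge-J_*M.\tag{5}$$

The sign of $t'$ enters here. For electrons, $h$ vanishes to second order at the zeros of $K_0$, and $I(q)$ is finite. For holes with $t''=0$, $h$ is nonzero at the band minimum, and the corresponding integral diverges at $q=Q$.

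### C. The electron-doped threshold:

**Lemma 2.** For every $q$,
$$\Big\langle\frac{(h-\tilde h)^2}{(K_0^{1/2}+\tilde K_0^{1/2})^2}\Big\rangle\le\frac{3t^2}{4t'}\,d(q).$$

*Proof.* By symmetry take $q_x,q_y\in[0,\pi]$. Put

$$w=\Big|\cos\frac{k_x}2\cos\frac{k_y}2\Big|+i\,\Big|\sin\frac{k_x}2\sin\frac{k_y}2\Big|,\qquad v=\mathrm{Im}\,w^2=\tfrac12|\sin k_x\sin k_y| .$$

Then $K_0=8t'|w|^2$ and $h=4t\,\mathrm{Re}\,w^2$. Using $|w|+|\tilde w|\ge|w+\tilde w|$ and $w^2-\tilde w^2=(w-\tilde w)(w+\tilde w)$, the integrand is at most

$$\frac{2t^2}{t'}\Big[\,|w-\tilde w|^2-\frac{(v-\tilde v)^2}{|w+\tilde w|^2}\Big].$$

Let $y=\cos k_x\cos k_y+\cos(k_x+q_x)\cos(k_y+q_y)$. Then $|w+\tilde w|^2\le2+y$, so $|w+\tilde w|^{-2}\ge(2-y)/4$. The shift $k_x\to k_x+\pi$ reverses $y$ and preserves $v-\tilde v$, so the term containing $y$ averages to zero. The average of the bracket is thus at most

$$B=\langle|w-\tilde w|^2\rangle-\tfrac12\langle(v-\tilde v)^2\rangle .$$

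For $0\le\delta\le\pi$, define the one-dimensional average

$$G(\delta)=2\langle|\sin k\,\sin(k+\delta)|\rangle=\frac{(\pi-2\delta)\cos\delta+2\sin\delta}\pi .$$

The averages in $B$ factorize. With $\alpha_\mu=1-G(q_\mu/2)$ and $\beta_\mu=1-G(q_\mu)$,

$$B=1-G(\tfrac{q_x}2)G(\tfrac{q_y}2)-\frac{1-G(q_x)G(q_y)}{16}=\sum_{\mu=x,y}\Big(\alpha_\mu-\frac{\beta_\mu}{16}\Big)-\alpha_x\alpha_y+\frac{\beta_x\beta_y}{16}.$$

Now $1-G(\delta)=\langle(|\sin k|-|\sin(k+\delta)|)^2\rangle$, so the triangle inequality gives $0\le\beta_\mu\le4\alpha_\mu$. The last two terms therefore have a nonpositive sum. To get $B\le\frac38d(q)$, it remains to show that

$$\varphi(\delta)=\tfrac38\sin^2\delta-[1-G(\delta)]+\tfrac1{16}[1-G(2\delta)]\ge0\qquad(0\le\delta\le\pi/2).$$

Differentiation gives

$$\varphi'=\frac{\sin\delta}\pi\,\psi(\delta),\qquad\psi=(\pi-\delta)\cos\delta-\pi+2\delta .$$

The function $\psi''=2\sin\delta-(\pi-\delta)\cos\delta$ is strictly increasing, so $\psi$ has at most three zeros on $[0,\pi/2]$. Two of them are the endpoints, and $\psi'(0)=1$. Hence $\varphi$ first increases and then turns at most once, so its minimum is at an endpoint. Finally, $\varphi(0)=0$ and $\varphi(\pi/2)=\frac2\pi-\frac58>0$. ∎

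*Proof of Theorem 1(a).* The expressions in terms of $w$ show that $|h|\le(t/2t')K_0$. Choose $0<\lambda\le1$ such that

$$\theta=1-(1-\lambda)\frac t{2t'}>0 .$$

Take $h_b=\lambda h$ and $R^2=\theta K_0$. Then $K-|h_a|\ge R^2$. Equations (3) and (5) and Lemma 2 give

$$\mathrm{Tr}\,H[\mathbf n]\gamma\ge\epsilon_+x-J_\lambda M,\qquad J_\lambda=\frac{3\lambda^2t^2}{16\,\theta\,t'} .$$

For $t'\le t/4$ take $\lambda=1$. For $t/4<t'<t/2$ take $\lambda=2(1-2t'/t)$, so that $\theta=(t-2t')/2t'$. In both cases $J_\lambda=J_e$. For $t'\ge t/2$ we have $\theta\ge\lambda$, so $J_\lambda\to0$ as $\lambda\to0$. This proves the first inequality.

Let $\rho(k)$ be the distance to the nearer of $(\pi,0)$ and $(0,\pi)$. Then $K\le(2t'+4t'')\rho^2$. Filling the two discs $\rho^2<2\pi x$, which are disjoint for $x\le\pi/4$, gives

$$e_N(x)-\epsilon_+x\le2\pi(t'+2t'')x^2 .$$

The bound on $M$ follows. ∎

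### D. Adding the Fermi sea:

Part (a) leaves an error of order $x^2$. To remove it we must treat the states near the Fermi surface separately.

For $0<r\le\frac12$, let $\mathcal D=\{\rho<r\}$, and let $P$ project onto these momenta. Let $\nu$ be the Fermi level, defined by $\langle\mathbf 1(K<\nu)\rangle=x$, and suppose that the Fermi sea lies in $\mathcal D$. Set

$$\xi=K-\nu,\qquad\Gamma_0=\mathbf 1(\xi<0),\qquad Y=P(\Gamma-\Gamma_0)P,\qquad X=\mathrm{Tr}\,\xi Y\ge0 .$$

The next lemma adapts to the lattice the positive-density Lieb–Thirring argument of Frank, Lewin, Lieb and Seiringer [14], which uses a method of Rumin [15].

**Lemma 3.** Let $\Phi$ be a site-diagonal $2\times2$ matrix field. Let $F_1,F_2$ be functions of $k$ with modulus at most one on $\mathcal D$. Then
$$|\mathrm{Tr}\,YF_1\Phi F_2|\le4\,\|\Phi\|\sqrt{X/t'} .$$

*Proof.* We use an elementary fact. If a function $f$ has Hessian at least $m$ on a bounded convex planar set, then the area on which $f$ lies in a given interval of length $a$ is at most $2\pi a/m$. Indeed, in polar coordinates $(s,\phi)$ about the minimizer on the closure of the set, $\partial_sf\ge ms$, so $s\,ds\le df/m$.

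On either disc of $\mathcal D$, the Hessian of $\xi$ is at least $4t'\cos(\sqrt2r)\ge2t'$. Put $D=1/\pi t'$.

Let $P_\pm$ project onto the parts of $\mathcal D$ where $\pm\xi>0$, and split $Y$ into four blocks. We have

$$0\le Y_{++}\le P_+,\qquad0\le-Y_{--}\le P_-,\qquad X=\mathrm{Tr}\,|\xi|(Y_{++}-Y_{--}).$$

*Diagonal blocks.* Let $A$ be $Y_{++}$ or $-Y_{--}$. Let $A_1$ be $F_1^\dagger AF_1$ or $F_2AF_2^\dagger$, and let $u_i$ be its on-site spin trace. Then $0\le A_1\le P_\pm$ and $\mathrm{Tr}|\xi|A_1\le X$.

Let $u_i^\omega$ be the corresponding density after projecting $A_1$ onto $|\xi|>\omega$. By the area bound, the remaining states have density at most $D\omega$, counting both discs and both spins. The triangle inequality gives $\sqrt{u_i}\le\sqrt{u_i^\omega}+\sqrt{D\omega}$. With a bar denoting the site average,

$$X\ge\int_0^\infty\overline{u^\omega}\,d\omega\ge\overline{\int_0^\infty(\sqrt u-\sqrt{D\omega})_+^2\,d\omega}=\frac{\overline{u^2}}{6D}.$$

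By the Schwarz inequality, the squared Hilbert–Schmidt norm of $(F_2AF_1)_{ii}$ is at most the product of the two densities $u_i$. Each diagonal block therefore contributes at most $\|\Phi\|\sqrt{6DX}$.

*Off-diagonal blocks.* From $\Gamma^2\le\Gamma$ and $(1-\Gamma)^2\le1-\Gamma$ we get $Y_{+-}Y_{-+}\le Y_{++}$ and $Y_{-+}Y_{+-}\le-Y_{--}$. Hence

$$\sum_q\big\langle(|\xi|+|\tilde\xi|)\,\|Y_{+-}(k+q,k)\|_{\rm HS}^2\big\rangle\le X .$$

By the Schwarz inequality, each off-diagonal block contributes at most $\|\Phi\|(X\sup_q\Lambda(q))^{1/2}$, where

$$\Lambda(q)=\Big\langle\frac{\mathbf 1(k,k+q\in\mathcal D,\ \xi<0<\tilde\xi)}{\tilde\xi-\xi}\Big\rangle .$$

There are four ways of assigning $k$ and $k+q$ to discs. Each restricts $k$ to a convex set, on which $\xi_s=(1-s)\xi+s\tilde\xi$ has Hessian at least $2t'$. When $\xi<0<\tilde\xi$,

$$\frac1{\tilde\xi-\xi}=\lim_{a\to0}\frac1{2a}\int_0^1\mathbf 1(|\xi_s|<a)\,ds .$$

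Fatou's lemma and the area bound give $\Lambda\le4(\pi/t')/(2\pi)^2=D$.

The four blocks sum to at most $(2\sqrt6+2)\|\Phi\|\sqrt{DX}$, and $(2\sqrt6+2)/\sqrt\pi<4$. ∎

*Proof of Theorem 1(b).* Fix $\lambda$ with $J_\lambda<J_1$. Below, $c$ and $C$ are positive constants depending only on $t,t',t''$ and $\lambda$. We have

$$c\rho^2\le K_0\le K\le C\rho^2,\qquad|h|\le C\rho^2,\qquad|\nabla h|\le C\rho .$$

In particular $\nu\le Cx$. For $x\le cr^4$ it follows that $\nu\le r^2K_0$ outside $\mathcal D$, so the Fermi sea lies in $\mathcal D$.

Let $\chi$ be $0$ for $\rho\le r$, $1$ for $\rho\ge2r$, and linear in $\rho$ in between. Choose

$$h_a=(1-\lambda)(1-r^2)\chi h,\qquad R^2=(1-r^2)\,\theta K_0\,(1-P).$$

Then $R^2+|h_a|\le\xi(1-P)$. Write $W_0=PWP$ and $W_1=W-W_0$, both of which are odd. Since $\mathrm{Tr}\,\Gamma=\mathrm{Tr}\,\Gamma_0=2x$, Eq. (3) becomes

$$\mathrm{Tr}\,H[\mathbf n]\gamma-e_N(x)\ge\tfrac12\mathrm{Tr}\,\Gamma(R^2+W_1)+\tfrac12\big(X+\mathrm{Tr}\,\Gamma W_0\big).\tag{6}$$

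*First term.* We apply Eq. (5), omitting from $I(q)$ the pairs with both momenta in $\mathcal D$. By Lemma 2, pairs with $\rho,\tilde\rho\ge2r$ contribute at most $4(J_\lambda+Cr^2)d(q)$.

The other pairs occupy a set of $k$ of measure at most $Cr^2$. For them $\rho_*=\max(\rho,\tilde\rho)\ge r$, so $R+\tilde R\ge c\rho_*$. Also, taking $q\in[-\pi,\pi]^2$,

$$|h_b-\tilde h_b|\le C|q|\rho_* .$$

This follows from $|\nabla h_b|\le C\rho$ when $|q|\le\rho_*$, and from $|h_b|\le C\rho^2$ otherwise. Since $|q|^2\le\pi^2d(q)$, these pairs contribute at most $Cr^2d(q)$. The first term of Eq. (6) is thus at least $-(J_\lambda+Cr^2)M$.

*Second term.* On $\mathcal D$ we have $h_b=h$. Also $\Gamma_0$ is spin independent, while $W_0$ has zero spin trace. Hence $\mathrm{Tr}\,\Gamma W_0=\frac12\mathrm{Tr}\,Y\{N,h\}$.

Let $T_x,T_y$ be the lattice translations, and put $B_1=1+T_xT_y$ and $B_2=T_x+T_y$. Then $h=tB_1^\dagger B_2$, and

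$$\{N,h\}=t\,[N,B_1^\dagger]\,B_2+t\,B_1^\dagger\{N,B_2\}.$$

Each $\{N,T_\mu\}$ is a translation times a field $(\mathbf n_i+\mathbf n_j)\cdot\boldsymbol\sigma$ on nearest-neighbour bonds. The commutator is a translation times a field $(\mathbf n_i-\mathbf n_l)\cdot\boldsymbol\sigma$ on diagonal bonds. For a common neighbour $j$ of $i$ and $l$,

$$\mathbf n_i-\mathbf n_l=(\mathbf n_i+\mathbf n_j)-(\mathbf n_j+\mathbf n_l).$$

All three fields therefore satisfy $\|\Phi\|^2\le CM$.

Both $B_1$ and $B_2$ vanish at $(\pi,0)$ and $(0,\pi)$, so they are at most $Cr$ in modulus on $\mathcal D$. Lemma 3 gives $|\mathrm{Tr}\,\Gamma W_0|\le Cr\sqrt{MX}$. The second term of Eq. (6) is then at least $-Cr^2M$.

Altogether,

$$\mathrm{Tr}\,H[\mathbf n]\gamma\ge e_N(x)-(J_\lambda+Cr^2)M .$$

Choose $r$ so that $J_\lambda+Cr^2\le J_1$, and take $x_0=cr^4$. ∎

### E. Hole doping:

The trial states are the canted state of de Gennes [16] and the spiral of Refs. [3,17]. Their instability mechanisms are known. We need their thresholds and a bound that applies to the true minimizers.

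*Proof of Theorem 2.* For a texture with band $\mathcal E(k)$, consider

$$\Omega=JM-\langle(\epsilon_--\mathcal E)_+\rangle .$$

A parabolic minimum $m_1\kappa_1^2+m_2\kappa_2^2$, lowered by a small amount $a$, contributes $a^2/(8\pi\sqrt{m_1m_2})$ to the average at leading order.

If $t''<t'/2$, the minima of $-g$ are at $0$ and $Q$, with $m_1=m_2=2t'-4t''$. A two-sublattice canting with spinor overlap $s$ has $\mathcal E=-g+sh$ and $M=s^2$. The minimum at $Q$ drops by $4ts$, so

$$\Omega=(J-J_h)s^2+o(s^2).$$

If $t''=t'/2$, then $-g-\epsilon_-=2t'(\cos k_x-\cos k_y)^2$ vanishes on lines. The same canting gains at least $cs^{3/2}$, which exceeds $Js^2$ for small $s$.

If $t''>t'/2$, the minima are at $(\pm\frac\pi2,\pm\frac\pi2)$, with $m_{1,2}=4t''\pm2t'$. Take $z_i=(\cos\frac{p\cdot i}2,\sin\frac{p\cdot i}2)$, with $p=Q+2\delta\hat x$ and $\delta/\pi$ rational. After a shift of $k$,

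$$\mathcal E=\frac\eta2\big[g(k+\delta\hat x)+g(k-\delta\hat x)\big]+2t\sin\delta\,\sin k_x,\qquad M=\tfrac12\sin^2\delta .\tag{7}$$

Two minima drop by $2t\delta+O(\delta^2)$, so $\Omega=\frac12(J-J_h)\delta^2+o(\delta^2)$.

In every case some texture has $\Omega<0$. Let $x_1>0$ be the density of its states below $\epsilon_-$, and put $\Delta=-\Omega/x_1$. Its energy at this density is $(\epsilon_--\Delta)x_1$.

Place this state in a square occupying a fraction $x/x_1$ of a large cell, and fill the rest with the undoped Néel state. Boundary errors are $O(1/L)$ per site, so $e(x)\le(\epsilon_--\Delta)x$. Also $e_N(x)\ge\epsilon_-x$.

For any texture, $V^\dagger(-g)V\ge\epsilon_-$, $\|V^\dagger hV\|^2=4t^2M$ and $\|\gamma\|^2\le x$. Hence

$$E[\mathbf n;x]\ge\epsilon_-x-2t\sqrt{Mx}+JM .\tag{8}$$

Along a minimizing sequence this forces $\liminf2t\sqrt{Mx}\ge\Delta x$. ∎

### F. Quantum fluctuations:

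*Proof of Theorem 3.* We use the coherent-state bounds of Berezin and Lieb [18]. Let

$$|z;s\rangle=\frac{(z\cdot b^\dagger)^{2s}}{\sqrt{(2s)!}}\,|0\rangle,\qquad(\mathcal V_s\psi)(z)=\sqrt{2s+1}\,\langle z;s|\psi\rangle .$$

The map $\mathcal V_s$ is an isometry into $L^2(S^3)$ with normalized measure. From $b_\sigma|z;s\rangle=\sqrt{2s}\,z_\sigma|z;s-\frac12\rangle$ and the resolution of the identity,

$$\mathcal V_{S-1/2}^\dagger\,z_\sigma\,\mathcal V_S=\frac{b_\sigma}{\sqrt{2S+1}} .$$

We also use the standard identity $\mathcal V_s^\dagger\,\mathbf n\,\mathcal V_s=\mathbf S/(s+1)$ [18].

Consider the classical-spin Hamiltonian obtained from Eq. (1) by replacing $b_{i\sigma}$ with $\sqrt{2S}\,z_{i\sigma}$ and $s_i$ with $S$. Its one-body part is the complex conjugate of $H[\mathbf n]$, and so has the same spectrum. Compress it by $\bigotimes_i\mathcal V_{s_i}$ in each carrier configuration. By the two identities, each local term then differs from that of $H_S$ by $O(1/S)$ in norm. The classical minimum is therefore a lower bound on the quantum energy, up to $O(1/S)$ per site.

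Conversely, take the classical carrier wave function and attach $\bigotimes_i|z_i;s_i\rangle$ to each carrier configuration. This reproduces the classical hopping energy exactly, and the exchange energy up to $O(1/S)$.

Changing boundary conditions costs $O(1/L)$ per site, uniformly in the texture. Thus the quantum ground-state energy per site, shifted by $+J$, obeys

$$e_S(x;J)=e(x;J)+O(1/S)+o(1)\qquad(L\to\infty).$$

Using a ground state at $J$ as a trial state at another coupling $J_2$ gives

$$e(x;J_2)-e(x;J)\le(J_2-J)M_S+O(1/S)+o(1).\tag{9}$$

For electrons take $J_2=J_1\in(J_e,J)$. The left side vanishes by Theorem 1(b), so $M_S\le C/S+o(1)$.

For holes take $J_2=J+2t^2/\Delta$. Minimizing Eq. (8) over $M$ gives

$$e(x;J_2)\ge(\epsilon_--t^2/J_2)\,x\ge(\epsilon_--\Delta/2)\,x .$$

By Theorem 2, the left side of Eq. (9) is then at least $\Delta x/2$. This gives the stated lower bound on $M_S$. ∎

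## V. Discussion:

At large spin, the magnetic proposal of Ref. [1] holds in a strong form. A Fermi sea of doped electrons produces no static spin distortion at all, whereas holes at the same couplings necessarily distort the background. The proposal about clustering is reversed in this limit. The electron-doped metal is homogeneous, and the in-gap chemical potential appears on the hole side. This does not contradict the $S=\frac12$ cluster data, since the attraction from a shared exchange bond vanishes as $S\to\infty$ in Eq. (1).

The threshold $J_e$ cannot be lowered much. Take $t''=0$ and $t'\le t/4$, and use Eq. (7) with $\eta=+1$ and $\sin\delta$ arbitrarily close to $4t'/t$. Jensen's inequality in $k_y$ shows that this spiral gains at least

$$\langle(8t'\sin k_x-4t')_+\rangle=4t'\Big(\frac{\sqrt3}\pi-\frac13\Big)$$

at the Néel band edge. It costs $8Jt'^2/t^2$. By the mixing argument of Sec. IV E, the lightly doped Néel state fails for $J<0.108\,t^2/t'$. Our value $0.1875\,t^2/t'$ is thus within a factor $1.74$ of optimal.

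The boundary $t'=t/2$, beyond which any $J>0$ suffices, is exact for $t''=0$. Below it, the ferromagnetic band minimum $-4t+4t'$ lies under $\epsilon_+$, and the Néel state fails at small $J$.

The results have four limitations.

1. Theorem 3 separates the two dopings only when $S$ is large compared with $1/x$. It does not establish long-range order at finite $S$.
2. The $x_0$ delivered by our proof is not optimized and is far below experimental dopings. There we have only Theorem 1(a). For $J=t'=0.4t$ and $t''=0$, it gives a bond average $\mathbf n_i\cdot\mathbf n_j<-0.49$ at $x=0.1$.
3. Reference [1] quotes the ranges $0.3\le J/t\le0.4$ and $0.2\le t'/t\le0.4$. At $J=0.4t$ we cover $t'>0.367t$. We do not reach the value $t'=0.3t$ used for its figures.
4. We do not identify the hole-doped ground state. At large spin, the $(\frac\pi2,\frac\pi2)$ pockets and their spiral instability require $t''>t'/2$, whereas at $S=\frac12$ quantum fluctuations generate such pockets by themselves.
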